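# A Short Proof of the Local Boundedness Theorem for Centralizers of Pedersen's Ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. G. Brown proved that a left or quasi-centralizer of the Pedersen ideal of a $C^*$-algebra $A$ is locally bounded on the complement of a dual direct summand. Consequently, local boundedness is automatic exactly when no direct summand of $A$ is infinite dimensional and elementary. We give a short proof that treats both kinds of centralizer together. The exceptional summand is defined at the outset as an annihilator, and the rest is one gliding hump and the uniform boundedness principle.

## §1. Introduction and preliminaries

Lazar and Taylor [5] and Phillips [8] proved that double centralizers of the Pedersen ideal $K(A)$ of a $C^*$-algebra $A$ are locally bounded. H. Kim noticed that this fails for left and quasi-centralizers when $A$ is the algebra of compact operators on an infinite dimensional Hilbert space (see [2, 4.6]). Brown [2, 4.5 and 4.7–4.9] then showed that this example accounts for every failure. The purpose of this note is to give a simpler proof of Brown's theorem. We begin with the definitions.

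Ideals are two-sided unless stated otherwise, and need not be closed. We write $K=K(A)$. The only property of $K$ that we use is that it is the smallest dense ideal of $A$ [7, §5.6].

*Definition 1.1.* A *left centralizer* of $K$ is a linear map $T:K\to K$ with $T(yb)=T(y)b$. A *quasi-centralizer* is a bilinear map $T:K\times K\to K$ with $T(ax,y)=aT(x,y)$ and $T(x,yb)=T(x,y)b$. Here $a,b,x,y$ range over $K$. In either case, $T$ is *bounded on* a closed ideal $I$ if it is bounded when its variables are restricted to $K\cap I$. It is *locally bounded* if it is bounded on each member of some family of closed ideals whose sum is dense in $A$.

A $C^*$-algebra is *elementary* if it is isomorphic to the algebra $\mathcal K(H)$ of compact operators on a Hilbert space. It is *dual* if it is a $c_0$-direct sum of elementary algebras. Brown's theorem says that for each left or quasi-centralizer $T$,

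$$A=A_0\oplus A_1,\quad\text{with } A_1 \text{ dual and } T \text{ locally bounded on } K(A_0).\tag{1}$$

Note that $K(A_0)=K\cap A_0$, because $K\cap A_0$ is a dense ideal of $A_0$ and $K(A_0)\oplus A_1$ is a dense ideal of $A$. Theorem 2.1 below is (1), and Corollary 2.2 is the resulting criterion for automatic local boundedness.

The proof in [2], the only earlier one we know, rests on a theory of purely decomposable maps. It uses the Kadison transitivity theorem to attach a possibly unbounded operator to each irreducible representation. It then locates the unbounded operators by applying the closed graph theorem and passing to a liminal ideal with Hausdorff spectrum. Quasi-centralizers need a further argument in six steps. Our proof needs none of this. We take $A_1$ to be the annihilator of all $v$ for which $v^*T(\cdot,\cdot)v$ is bounded, and we work inside $A$ from then on. The results of [2] on decomposable and local maps are neither used nor reproved.

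Several ingredients have precedents. Testing continuity after multiplication by a fixed element, and running a gliding hump along orthogonal elements, goes back to Bade and Curtis [1]. Step 1 below follows the form that Ringrose [9] gave this device for derivations. Gliding humps and uniform boundedness both occur in [2], and Leung, Ng and Wong [6] use them to prove a counterpart of (1) for modules over commutative $C^*$-algebras. For a different problem, Brown [3, Lemma 2.2] passes from finite dimensional hereditary subalgebras to a dual direct summand, as we do in Steps 2 and 3. The simplification here comes from the choice of $A_1$, together with the two uses of Lemma 1.3 that replace the analysis of the spectrum.

We need three elementary lemmas, none of which involves centralizers. For $g\in A_+$ put
$$L_g=\{y\in A: yg=y\},\qquad B_g=L_g\cap L_g^*.$$
Then $L_g$ is a closed left ideal, and $B_g$ is a $C^*$-subalgebra with $B_gAB_g\subset B_g$. If $g$ lies in a closed ideal, then so does $L_g$. The symbol $1$ denotes the identity of the unitization of $A$.

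**Lemma 1.2.**

(a) *$L_g$ and $L_g^*$ are contained in $K$.*

(b) *If $h\in A_+$ and $\varepsilon>0$, there are positive $e,g\in C^*(h)$ with $e\in B_g$ and $\|h-e\|\le\varepsilon$.*

*Proof.* (a) Choose $k\in K$ with $\|g-k\|<1$. If $yg=y$, then $y(1-g+k)=yk$, so $y=yk(1-g+k)^{-1}\in K$. The argument for $L_g^*$ is symmetric.

(b) Take $e=(h-\varepsilon)_+$ and $g=\min(h/\varepsilon,1)$. ∎

For a closed ideal $I$, let $I^\perp=\{a:aI=0\}=\{a:Ia=0\}$. This is a closed ideal, and $I\cap I^\perp=0$.

**Lemma 1.3.** *Let $I$ be the closed ideal generated by a non-empty set $S\subset A$. If $z\in A$ and $zI^\perp=0$, then*
$$\|z\|=\sup\{\|u^*zv\| : s\in S,\ \ u,v\in As,\ \ \|u\|,\|v\|\le1\}.$$

*Proof.* The supremum is clearly at most $\|z\|$. Let $0<r<\|z\|$ and $w=(z^*z-r^2)_+$. Then $w\neq0$ and $wz^*zw\ge r^2w^2$. So $zw\ne0$, and hence $w\notin I^\perp$. Since $ASA$ spans a dense subspace of $I$, there are $a\in A$ and $s\in S$ with $was\neq0$. Put $v=was/\|was\|$. Then $v^*z^*zv\ge r^2v^*v$, so $\|zv\|\ge r$. With $u=zv/\|zv\|\in As$ we get $\|u^*zv\|=\|zv\|\ge r$. ∎

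The last lemma is well known (cf. [3, Lemma 1.5] and the exercises in [4, §4.6]).

**Lemma 1.4.** *An infinite dimensional $C^*$-algebra $B$ contains an infinite sequence of mutually orthogonal positive elements of norm one.*

*Proof.* Let $D\cong C_0(X)$ be a maximal abelian $*$-subalgebra. If $X$ is infinite, it has infinitely many disjoint non-empty open sets, and these give the sequence. Otherwise $D$ is spanned by orthogonal projections $p_1,\dots,p_m$, with sum $p$. Maximality gives $(1-p)B(1-p)=0$ and $p_iBp_i=\mathbb Cp_i$. Then $B=\sum p_iBp_j$ and $\dim p_iBp_j\le1$, so $B$ is finite dimensional. ∎

## §2. Left and quasi-centralizers of Pedersen's ideal

**Theorem 2.1.** *Let $T$ be a left centralizer or a quasi-centralizer of $K(A)$, where $A$ is any $C^*$-algebra. Then $A=A_0\oplus A_1$, where $A_1$ is dual and $T$ is locally bounded on $K(A_0)$. Moreover, $T$ is unbounded on every non-zero closed ideal of $A_1$.*

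*Proof.* Suppose first that $T$ is a quasi-centralizer. For $x,y,k\in K$ and $b\in A$ we have $T(x,y)bk=T(x,ybk)=T(x,yb)k$. Since $K$ is dense, this and the symmetric computation give
$$aT(x,y)=T(ax,y),\qquad T(x,y)b=T(x,yb)\qquad(a,b\in A,\ \ x,y\in K).\tag{2}$$

Call $v\in A$ *tame* if $(x,y)\mapsto v^*T(x,y)v$ is bounded on $K\times K$. Let $J$ be the closed ideal generated by the tame elements, and put
$$A_1=J^\perp,\qquad A_0=A_1^\perp .$$
No non-zero element of $A_1$ is tame. If $T$ is bounded on a closed ideal, then every $v$ in that ideal is tame, because $v^*T(x,y)v=T(v^*x,yv)$. This proves the last assertion of the theorem.

**1)** *For each $g\in A_+$, the algebra $B_g\cap A_1$ is finite dimensional.*

If not, Lemma 1.4 gives mutually orthogonal positive elements $e_1,e_2,\dots$ of norm one in $B_g\cap A_1$. Since $e_n^2$ is not tame, there are $x_n,y_n\in K$ of norm at most $2^{-n}$ with $\|e_n^2T(x_n,y_n)e_n^2\|\ge n$. The sums
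$$x=\sum e_nx_n\in L_g^*,\qquad y=\sum y_ne_n\in L_g$$
lie in $K$ by Lemma 1.2(a). By (2),
$$e_nT(x,y)e_n=T(e_n^2x_n,\,y_ne_n^2)=e_n^2T(x_n,y_n)e_n^2 .$$
Thus $\|T(x,y)\|\ge n$ for every $n$, which is impossible.

**2)** *$A=A_0\oplus A_1$.*

Let $g\in A_+$, let $e\in B_g$ be positive, and let $p$ be the identity (possibly $0$) of the finite dimensional algebra $B_g\cap A_1$. For $a\in A_1$, the element $ea^*ae$ lies in $B_g\cap A_1$. Therefore $(1-p)ea^*ae(1-p)=0$, that is, $ae(1-p)=0$. So $e(1-p)\in A_0$, while $ep\in A_1$. Hence $e$ lies in the closed ideal $A_0\oplus A_1$. By Lemma 1.2(b), such elements $e$ span a dense subspace of $A$.

**3)** *$A_1$ is dual.*

For positive $g\in A_1$, the algebra $B_g$ lies in $A_1$, so it is finite dimensional by 1). It is therefore spanned by its minimal projections $p$. These satisfy $pAp=\mathbb Cp$, because $pAp\subset B_g$. By Lemma 1.2(b), such projections span a dense subspace of $A_1$.

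The closed ideal generated by such a $p$ is elementary, for the usual reason. The space $Ap$ is a Hilbert space under $(\xi,\eta)p=\eta^*\xi$. Left multiplication represents the ideal faithfully on $Ap$, and it sends the products $\xi\eta^*$, which span a dense subspace of the ideal, to the rank one operators $\zeta\mapsto(\zeta,\eta)\xi$. Elementary algebras are simple, so two of these ideals are either equal or orthogonal. Thus $A_1$ is their $c_0$-direct sum.

**4)** *For each positive $g\in A_0$, the map $T$ is bounded on $L_g^*\times L_g$.*

For each tame $s$ and each pair $u=as$, $v=bs$ of contractions in $As$, put
$$T_{u,v}(x,y)=u^*T(x,y)v=s^*T(a^*x,yb)s .$$
Each $T_{u,v}$ is a bounded bilinear map. Let $x\in L_g^*$ and $y\in L_g$. Then $yA_1=0$, so (2) gives $T(x,y)J^\perp=0$. Lemma 1.3, with $S$ the set of tame elements, now gives
$$\|T(x,y)\|=\sup_{u,v}\|T_{u,v}(x,y)\|.$$
In particular, the family $\{T_{u,v}\}$ is pointwise bounded on the product of the Banach spaces $L_g^*$ and $L_g$. By the uniform boundedness principle, applied once in each variable, the norms of the $T_{u,v}$ on this product have a finite common bound $C_g$. By the last display, $C_g$ also bounds $T$ there.

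**5)** *$T$ is locally bounded on $K(A_0)$.*

For positive $g\in A_0$, let $I_g\subset A_0$ be the closed ideal generated by $L_g$. If $x\in K$ and $y\in K\cap I_g$, then $T(x,y)I_g^\perp=0$ by (2). Apply Lemma 1.3 with $S=L_g$. For $u,v\in L_g$ we have $u^*x\in L_g^*$ and $yv\in L_g$, so 4) gives
$$\|T(x,y)\|=\sup_{\substack{u,v\in L_g\\ \|u\|,\|v\|\le1}}\|T(u^*x,yv)\|\le C_g\|x\|\,\|y\|.\tag{3}$$
By Lemma 1.2(b), the sum of the ideals $I_g$ is dense in $A_0$. This completes the proof for quasi-centralizers.

Finally, if $T$ is a left centralizer, apply the above to the quasi-centralizer $Q(x,y)=xT(y)$. Letting $x$ tend to $T(y)^*$ in (3) gives $\|T(y)\|\le C_g\|y\|$ for $y\in K\cap I_g$. Also, $T$ is unbounded on any closed ideal on which $Q$ is unbounded. So the decomposition for $Q$ serves for $T$. ∎

**Corollary 2.2.** *The following conditions on a $C^*$-algebra $A$ are equivalent:*

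(i) *All left centralizers of $K(A)$ are locally bounded.*

(ii) *All quasi-centralizers of $K(A)$ are locally bounded.*

(iii) *No direct summand of $A$ is infinite dimensional and elementary.*

*Proof.* Assume (iii), and let $T$ be a centralizer of either kind. An elementary summand of $A_1$ would be a direct summand of $A$ on which $T$ is unbounded, so it would be infinite dimensional. Hence $A_1=0$, and $T$ is locally bounded. This proves (i) and (ii).

For the converses we use Kim's example. Let $A=A'\oplus\mathcal K(H)$ with $H$ infinite dimensional, and let $\mathcal F$ be the set of finite rank operators in $\mathcal K(H)$. Then $\mathcal F\subset K$ by Lemma 1.2(a), and $K\subset A'\oplus\mathcal F$ by minimality. Choose a discontinuous linear map $t:H\to H$. For $y\in\mathcal F$ we have $ty\in\mathcal F$, because $t$ is continuous on the range of $y$. Thus $T(y'\oplus y)=0\oplus ty$ defines a left centralizer of $K$, and $Q(x,y)=xT(y)$ defines a quasi-centralizer.

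If $p_\xi$ and $p_\eta$ are the projections onto the spans of unit vectors $\xi$ and $\eta$, then $\|Q(p_\eta,p_\xi)\|=|(t\xi,\eta)|$. So $Q$, and hence $T$, is unbounded on $\mathcal K(H)$. Since $\mathcal K(H)$ is simple, every closed ideal of $A$ either contains it or annihilates it. A family of closed ideals with dense sum therefore has a member containing $\mathcal K(H)$. Thus (i) and (ii) both fail. ∎

*Remarks 2.3.* (a) The proofs in [2] also show that $T$ is bounded on the closed ideal generated by any one element of $K(A_0)$. This follows here too. For a finite set $F$ of positive elements of $A_0$, let $I_F$ be the closed ideal generated by $S=\bigcup_{g\in F}L_g$. Step 5, applied with this $S$, bounds $T$ on $I_F$ by $\max_{g\in F}C_g$. The union of the $I_F$ is a dense ideal of $A_0$, so it contains $K(A_0)$.

(b) The proof of Theorem 2.1 uses neither the minimality of $K$ nor the fact that $T$ takes its values in $K$. The theorem therefore holds for $A$-valued left and quasi-centralizers of any dense ideal $K$, with $K\cap A_0$ in place of $K(A_0)$.
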